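\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{\bf Wall divisors on Fujiki varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
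\maketitle

\begin{abstract}
We compute the wall divisors for the deformation class of the Fujiki variety $S(G)^{[n]}$, for every finite abelian group $G$ acting symplectically on a K3 surface $S$ and every $n\geq2$. This covers all Fujiki varieties of dimension at least six. In dimension four it adds eleven families to the orbifolds of Nikulin-type, which correspond to $G=\Z/2\Z$ and were treated by Menet and Riess.
\end{abstract}

\section{Introduction}
\subsection{Motivations and main results}\label{intro}
The ample cone of a K3 surface is cut out by $(-2)$-classes. In higher dimension this role is played by the wall divisors. They were introduced for manifolds in \cite{Mon}, for orbifolds in \cite{MR20}, and for projective $\Q$-factorial terminal symplectic varieties in \cite{LMP}. Each deformation class has a single list of wall divisors, which gives the ample cones of all its projective members.

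For $K3^{[n]}$-type the list is known by \cite{BM,BHT,Mon}. Menet and Riess \cite{MR22} computed it for the orbifolds of Nikulin-type. Their work led to the determination of the monodromy group and of the symplectic automorphisms of these orbifolds \cite{BMM,Nan}. Many other terminalizations of finite quotients have been constructed \cite{Fuj,Men,BGMM}. To our knowledge, the wall divisors have not been determined for any other singular one.

The Nikulin orbifolds belong to an infinite family. Let $G$ be a finite abelian group of symplectic automorphisms of a projective K3 surface $S$, written additively, and let $n\geq 2$. Set
$$\cG:=\Big\{(g_1,\dots,g_n)\in G^n\ \Big|\ \sum g_i=0\Big\}\rtimes\mathfrak S_n .$$
The \emph{Fujiki variety} $Y=S(G)^{[n]}$ is a projective $\Q$-factorial terminalization of $S^n/\cG$. There are 14 non-trivial groups $G$. For $n\geq3$ they give 14 distinct deformation classes, and these contain all Fujiki varieties of dimension $2n$ \cite[Section 1.1]{Men}. We determine the wall divisors for all these pairs $(G,n)$.

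Let $\hS\to S/G$ be the minimal resolution, let $\Lambda:=H^2(\hS,\Z)$, and let $T\subset\Lambda$ be the orthogonal complement of the exceptional curves. The orthogonal projection $b\mapsto\bar b$ maps $\Lambda$ onto $T^\vee$. Put $A:=G$ if $n\geq3$ and $A:=2G$ if $n=2$. The exceptional divisors of $Y$ are indexed by $G/A$. With a suitable scaling of the Beauville--Bogomolov form, their classes $e_c$ give an orthogonal decomposition (Lemma \ref{lattice})
\begin{equation}\label{H2}
H^2(Y,\Q)=T_\Q\oplus\bigoplus_{c\in G/A}\Q e_c,\qquad e_c^2=-\frac{8(n-1)}{|G/A|}.
\end{equation}
A \emph{wall class} is an element of this space which becomes a non-zero rational multiple of a wall divisor on the projective deformations where it is algebraic (Section \ref{walls}).

For $\beta\in T^\vee$ set
$$\mu(\beta):=\min\{\beta^2-b^2\mid b\in\Lambda,\ \bar b=\beta\}.$$
This is a function on the finite group $T^\vee/T$. A formula for it is given in Section \ref{application}.

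\begin{thm}\label{main1}
Assume that $n\geq3$ or that $|G|$ is odd. Let $2\delta$ be the class of the exceptional divisor, so that $\delta^2=2-2n$. Up to scalars, the wall classes of $S(G)^{[n]}$ are the classes
$$\ell=\beta+\frac{k}{2n-2}\,\delta,\qquad \beta\in T^\vee,\ k\in\Z,$$
such that
$$\mu(\beta)-2-\frac{k_0^2}{2n-2}\ \leq\ \ell^2\ <\ 0,$$
where $k_0$ is the distance from $k$ to $(2n-2)\Z$.
\end{thm}

In dimension four, groups of even order produce several exceptional divisors. The basic new case is $G=C_2^2$. Then $Y$ is an orbifold with $b_2=14$ and 36 singular points; see \cite{KS} for a recent study. The twelve exceptional curves $N_i\subset\hS$ form three \emph{blocks} $\mathcal B_g$ of four curves, according to the element $g\neq0$ whose fixed points they come from. We write classes as
$$\ell=\beta+\tfrac12\sum_{g\in G}k_ge_g,\qquad \beta\in T_\Q,$$
and define two lattices
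\begin{align*}
L&:=\Big\{\ell\ \Big|\ \beta\in T^\vee,\ \beta^2\in\Z,\ k_g\in\Z,\ \sum k_g\text{ even}\Big\},\\
\Gamma&:=\big\{\ell\ \big|\ \beta\in T,\ k_g\in\Z,\ k_g\equiv\tfrac12\beta^2+\dv(\beta)\ (\mathrm{mod}\ 2)\text{ for all }g\big\}.
\end{align*}
For $\ell\in L$ let $s:=\sum k_g\,g\in G$. Let $\Sigma=\Sigma(\beta)$ be the set of $g\neq0$ such that a lift $b\in\Lambda$ of $\beta$ has odd intersection with exactly two curves of $\mathcal B_g$. It does not depend on the lift.

\begin{thm}\label{main2}
Up to scalars, the wall classes of $S(C_2^2)^{[2]}$ are the classes $\ell$ satisfying one of the following conditions:
$$\begin{array}{llll}
\mathrm{(a)}&\ell\in\Gamma^\vee,&\ell^2=-\frac12;&\\[2pt]
\mathrm{(b)}&\ell\in L,&\ell^2=-1,&\text{and either }s=0,\ |\Sigma|=1,\text{ or }s\neq0,\ \Sigma=G\smallsetminus\{0,s\};\\[2pt]
\mathrm{(c)}&\ell\in\Gamma,&\ell^2=-2;&\\[2pt]
\mathrm{(d)}&\ell\in L,&\ell^2=-2,&\text{and }\Sigma=\{s\};\\[2pt]
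\mathrm{(e)}&\ell\in\Gamma\smallsetminus2L,&\ell^2=-4.&
\end{array}$$
\end{thm}

The remaining groups are handled by a reduction that holds for all $(G,n)$. Let $S'$ be the minimal resolution of $S/A$, with its symplectic action of $G/A$, and let $M:=S'(G/A)^{[n]}$. The lattice $T'\subset\Lambda$ attached to $(S',G/A)$ contains $T$. Hence \eqref{H2} identifies $H^2(Y,\Q)$ with a subspace of $H^2(M,\Q)$.

\begin{thm}\label{main3}
The wall classes of $Y$ are exactly the classes of negative square which are orthogonal projections of wall classes of $M$.
\end{thm}

Let $n=2$. For $G=C_4,C_6,C_8$ the variety $M$ is a Nikulin orbifold, whose wall classes are given by \cite{MR22} (see Example \ref{nikulin}). For $G=C_2\times C_4$, $C_2\times C_6$, $C_4^2$ the wall classes of $M$ are given by Theorem \ref{main2}. The groups $C_2^3$ and $C_2^4$ give the Nikulin-type and the $K3^{[2]}$-type again (\cite[Section 1.1]{Men}, \cite[Proposition 14.5]{Fuj}). So all abelian groups are covered, in all dimensions.

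In dimension four, Menet \cite{Men} also defines Fujiki varieties for non-abelian groups. These finitely many deformation classes are not treated here.

\subsection{Organization of the paper and sketch of the proof}
Sections \ref{reminders} and \ref{fujiki} collect what we need about wall divisors and Fujiki varieties. In Section \ref{quotients} we prove a general result, Theorem \ref{transfer}. It says that if a finite symplectic group $A$ acts trivially on $H^2(Y,\Q)$, then the walls of $Y$ are the traces of the walls of a terminalization of $Y/A$. This gives Theorems \ref{main1} and \ref{main3}. For $G=C_2$ and $n=2$, the birational map from $Y/G$ to $\hS^{[n]}$ appears in \cite[Section 4.2]{MR22}.

For Theorem \ref{main2} we follow the plan of \cite{MR22}: we find the walls in special examples (Section \ref{examples}), and then move every class into such an example by monodromy (Section \ref{orbits}). The divisor attached to an elliptic fibration is also taken from \cite[Section 5.4]{MR22}. Instead of classifying curves, we read the walls of the examples from the local model studied in \cite{Bel,DW}. The lattice $T$ does not contain $U^2$, so Eichler's criterion is not available, and we replace it by a descent using reflections. The proofs are completed in Section \ref{end}, and Section \ref{application} gives explicit lists.

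\subsection{Notation and conventions}
We write $C_m$ for the cyclic group of order $m$. Bilinear forms are written $(x,y)$, and $x^2:=(x,x)$. The reflection in $x$ is $R_x$. For $x\in T$, the integer $\dv(x)\geq0$ generates the ideal $(x,T)$. We identify $T_\Q$ with $H^2(S,\Q)^G$ by pull-back, but we always use the form coming from $\hS$. Deformations are locally trivial.

\section{Reminders}\label{reminders}
\subsection{Wall divisors}\label{walls}
Let $X$ be a projective $\Q$-factorial terminal primitive symplectic variety with $b_2(X)\geq5$, and let $\cC_X\subset\NS(X)_\R$ be its positive cone. A \emph{model} of $X$ is a variety $X'$ of the same kind with a birational map to $X$. This map is an isomorphism in codimension one, and we use it to identify the N\'eron--Severi spaces. A prime divisor of negative square is called \emph{prime exceptional}.

\begin{defi}[{\cite[Definition 7.1]{LMP}}]
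A divisor $D$ with $D^2<0$ is a \emph{wall divisor} if no image of $D^\perp$ under a Hodge monodromy operator meets the ample cone of a model of $X$.
\end{defi}

\begin{thm}[{\cite[Theorem 3.10, Section 5, Propositions 7.2, 7.4, 7.7]{LMP}}]\label{LMP}\
\begin{itemize}
\item[(i)] Reflections in prime exceptional divisors are Hodge monodromy operators. Let $W_X$ be the group they generate.
\item[(ii)] The classes of $\cC_X$ which are non-negative on all prime exceptional divisors form a fundamental domain for $W_X$. The union of the ample cones of the models is dense in this domain.
\item[(iii)] The dual of a curve contracted by a birational contraction of relative Picard rank one is proportional to a wall divisor.
\item[(iv)] A wall divisor remains one under parallel transport to a projective deformation on which it is algebraic. The squares of primitive wall divisors are bounded.
\end{itemize}
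\end{thm}

It follows that the hyperplanes orthogonal to wall divisors, called \emph{walls}, are locally finite in $\cC_X$. The chambers they cut out are the cones $w(\Amp(X'))$, where $w\in W_X$ and $X'$ is a model. In particular, prime exceptional divisors are wall divisors. We call the domain in (ii) the \emph{movable cone}.

By (iv), the set of wall classes in $H^2(X,\Q)$ is well defined and invariant under parallel transport. On a projective orbifold, the wall divisors above are those of \cite{MR20}. One inclusion holds because ample classes are K\"ahler. The other holds because duals of negative extremal rays span wall divisors in the sense of \cite[Proposition 4.12]{MR20}.

\begin{thm}[{\cite[Theorem 12.1]{BM}, \cite{BHT}, \cite{Mon}}]\label{BM}
Write the second cohomology of a manifold of $K3^{[n]}$-type as $v^\perp$ in the Mukai lattice, where $v^2=2n-2$. Up to scalars, the wall classes are the classes of negative square obtained by projecting to $v^\perp_\Q$ an integral vector $a$ with $a^2\geq-2$ and $|(a,v)|\leq n-1$.
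\end{thm}

We will also use the following consequence of the Fujiki relation. Let $\dim X=2n$, let $h$ be nef and big, and let $E$ be a prime divisor. Then $h$ contracts $E$ if and only if $(E,h)=0$. In that case, for all $x\in H^2(X,\Q)$,
\begin{equation}\label{fujikirel}
(E,x)=(2n-1)\,(h,h)\,\frac{\int E\cdot x\cdot h^{2n-2}}{\int h^{2n}} .
\end{equation}
As $E^2<0$, the image of $E$ then has codimension two.

\subsection{A local model}
Let $\widetilde K\subset\mathrm{SL}_2(\C)$ be one of the groups $\{\pm1\}\subset C_4\subset Q_8$. Let $\widetilde K\circ D_8$ be the group acting on $\C^2\oplus\C^2$ generated by the diagonal copy of $\widetilde K$, by $(-1,1)$, and by the exchange of the factors. Its symplectic reflections are $\pm(-1,1)$ and the maps $(x,y)\mapsto(k^{-1}y,kx)$ with $k\in\widetilde K$. They form $j=1+|\widetilde K|/2$ conjugacy classes, each of the form $\{\pm\gamma\}$. Let $D_1,\dots,D_j$ be the corresponding crepant divisors over $Z:=\C^4/(\widetilde K\circ D_8)$. For $a\in\Q_{\geq0}^j$ consider the $Z$-variety
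$$Z_a:=\Proj\bigoplus_{k\geq0}\{u\in\C[Z]\mid \ord_{D_i}(u)\geq ka_i\text{ for all }i\}.$$

\begin{lemma}\label{local}
On $\Q_{>0}^j$, the model $Z_a$ is locally constant exactly outside the hyperplanes $a_1\pm\dots\pm a_j=0$.
\end{lemma}
\begin{proof}
For $\widetilde K=Q_8$ we have $j=5$. The Mori fan of the resolutions of $Z$ is the subdivision of the closed orthant by these sixteen hyperplanes \cite[Section 4]{Bel}, \cite{DW}. Two parameters give the same model if and only if they lie in the relative interior of the same cone.

The other two groups are normal in $Q_8\circ D_8$, and their classes of reflections remain classes in $Q_8\circ D_8$. Hence the model of $\C^4/(Q_8\circ D_8)$ with parameter $(a,0,\dots,0)$ is the quotient of $Z_a$ by a finite group. Conversely, $Z_a$ is its normalization in $\C(Z)$. So it suffices to restrict the fan to a face of the orthant.
\end{proof}

\section{The Fujiki varieties}\label{fujiki}
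\subsection{The second cohomology}
We keep the notation of the introduction and set $Q:=S^n/\cG$. The group $G$ acts on $Q$ through the first factor, with quotient $(S/G)^{(n)}$. By Nikulin's classification \cite{Nik1}, $T$ has signature $(3,t)$ with $t\geq1$.

\begin{lemma}\label{lattice}
The exceptional divisors $E_c$ of $Y\to Q$ are indexed by $c\in G/A$, and $G$ permutes them by translation. Their classes $e_c$ satisfy \eqref{H2}. In particular $b_2(Y)\geq5$.
\end{lemma}
\begin{proof}
The elements of $\cG$ with a fixed locus of codimension two are the involutions fixing a locus $\{x_j=gx_i\}$. If $n\geq3$ they are all conjugate. If $n=2$, conjugation replaces $g$ by $\pm g+2g'$. So $Q$ has transversal $A_1$-singularities along subvarieties $B_c$ with $c\in G/A$, and there is one exceptional divisor $E_c$ over each. Since $Q$ is $\Q$-factorial with rational singularities, $H^2(Y,\Q)$ is the direct sum of $H^2(Q,\Q)=T_\Q$ and the lines $\Q e_c$; see also \cite{Men}.

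By the Fujiki relation we can scale the form of $Y$ so that it restricts to the form of $T$. Apply \eqref{fujikirel} to a class $h$ which is ample on $S/G$. It shows that the sum is orthogonal and that
$$e_c^2=-2(2n-1)(h,h)\,\frac{\deg_hB_c}{\deg_hQ}.$$
The map $Q\to(S/G)^{(n)}$ is \'etale over a general point of the diagonal, and the preimage of the diagonal is $\bigcup B_c$. So $e_c^2$ is $1/|G/A|$ times the square of the diagonal divisor of $\hS^{[n]}$, which is $-8(n-1)$.
\end{proof}

\begin{ex}\label{nikulin}
For $G=C_2$ and $n=2$, the classes $e_0,e_1$ are the classes $\delta',\Sigma'$ of \cite{MR22}, and
$$H^2(Y,\Z)=T\oplus\Z\tfrac{e_0+e_1}2\oplus\Z\tfrac{e_0-e_1}2 .$$
By \cite[Theorem 1.2]{MR22} and the remark following it, the primitive wall classes $D$ in this lattice are those with square and divisibility $(-2,1)$, $(-4,2)$ or $(-6,2)$, and those with $D^2=-12$ and $D\equiv e_0$ modulo $2$.
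\end{ex}

\subsection{Deformations}
A deformation of the pair $(S,G)$ induces a deformation of $Y$. Indeed, $Y$ is the relative ample model over $Q$ of some divisor $-\sum a_cE_c$. So it is the $\Proj$ of an algebra defined by orders of vanishing along the $B_c$. The family of quotients $Q$ is locally trivial, and this construction can be carried out in the family. Parallel transport preserves the decomposition \eqref{H2}, the lattices $T\subset\Lambda$, and the exceptional curves of $\hS$. We use these identifications without further mention.

\begin{lemma}\label{periods}
Let $P\subset T_\Q$ be a plane of signature $(1,1)$, and let $\omega\in P_\R$ be a vector of positive square on an irrational line. Then $(S,G)$ can be deformed so that $\NS(S)_\Q^G=P$ and one of $\pm\omega$ is ample.
\end{lemma}
\begin{proof}
This is the standard argument of \cite{Nik1}. Consider the pairs $(\sigma,\omega')$ of a period $\sigma\in\Pj(T_\C)$ and a positive vector $\omega'\in T_\R\cap\sigma^\perp$. They form a manifold with two components, exchanged by $\omega'\mapsto-\omega'$. No $(-2)$-class of $H^2(S,\Z)$ is orthogonal to $T$, because $T_\R$ contains a K\"ahler class. So the pairs orthogonal to some $(-2)$-class form a locally finite union of submanifolds of codimension three, and removing them disconnects neither component. By the Torelli theorem and the surjectivity of the period map, a path in the complement gives a deformation of $(S,G)$ along which $\omega'$ is K\"ahler.

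Take $\sigma$ very general in $P^\perp$. Then $T_\Q\cap\sigma^\perp=P$, and no non-zero vector of $P$ is orthogonal to $\omega$. So the pairs $(\sigma,\pm\omega)$ lie in the complement.
\end{proof}

Every vector of $T_\Q$ lies in such a plane $P$. Hence every class of $H^2(Y,\Q)$ becomes algebraic on some projective Fujiki variety.

\section{Wall divisors and cohomologically trivial quotients}\label{quotients}
In this section $Y$ is any projective $\Q$-factorial terminal primitive symplectic variety with $b_2\geq5$. Let $A$ be a finite group of symplectic automorphisms acting trivially on $H^2(Y,\Q)$. Let $M\to Y/A$ be a $\Q$-factorial terminalization, and let $\cR$ be its set of exceptional divisors. Since $Y/A$ is $\Q$-factorial, pull-back identifies $\NS(Y)_\Q=\NS(Y/A)_\Q$ with $\cR^\perp\subset\NS(M)_\Q$. By the Fujiki relation this respects the forms up to a positive scalar. The orthogonal projection $p$ onto $\cR^\perp$ is the push-forward to $Y/A$.

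\begin{thm}\label{transfer}
A class of negative square in $\NS(Y)_\Q$ is a wall class if and only if it equals $p(\ell)$ for some wall class $\ell\in\NS(M)_\Q$.
\end{thm}

The first lemma compares the chambers inside the movable cone. The second one extends the comparison to the whole positive cone.

\begin{lemma}\label{nef}
For every model $Y'$ of $Y$, the group $A$ acts biregularly on $Y'$, and there is a model $M'$ of $M$ with a morphism to $Y'/A$ such that $\Nef(Y')=\Nef(M')\cap\cR^\perp$.
\end{lemma}
\begin{proof}
The group $A$ acts on $Y'$ by isomorphisms in codimension one which fix an ample class, hence by automorphisms. Let $M'\to Y'/A$ be a $\Q$-factorial terminalization. The maps $Y/A\dashrightarrow Y'/A$ and $M\dashrightarrow M'$ are isomorphisms in codimension one. So $\cR$ is also the set of exceptional divisors of $M'\to Y'/A$, and $p$ is again the push-forward. Finally, a class on $Y'/A$ is nef if and only if its pull-back to $Y'$ is nef, and likewise for $M'$.
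\end{proof}

\begin{lemma}\label{reflection}
Let $D\subset Y$ be prime exceptional. There is $w\in W_M$ which preserves $\cR^\perp$ and acts on it as $R_D$.
\end{lemma}
\begin{proof}
We use the longest element of a finite Weyl group, as in Howlett's description of normalizers of parabolic subgroups \cite{How}.

Let $h$ be the projection of an ample class to $D^\perp$. It has positive square and is positive on every other prime divisor. So $h$ is nef and big on a model $Y'$, and it defines a contraction $Y'\to\overline Y$ whose only exceptional divisor is $D$. Let $M'$ be as in Lemma \ref{nef}, and let $D_M\subset M'$ be the strict transform of $D/A$. Then $p(D_M)$ is a positive multiple of $D$. The class $h$ defines the contraction $M'\to\overline Y/A$, whose exceptional divisors are $D_M$ and the elements of $\cR$. Let $B\subset\overline Y/A$ be the image of $D_M$. It has codimension two.

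Near a general point of $B$, the variety $\overline Y/A$ is $\C^{2n-2}\times\C^2/K$ with $K\subset\mathrm{SL}_2(\C)$ finite \cite[Section 3.1]{LMP}. The cover $\overline Y\to\overline Y/A$ is Galois and \'etale in codimension one. So $\overline Y$ is locally $\C^{2n-2}\times\C^2/K_0$ for a normal subgroup $K_0$ of $K$. Over these germs, $M'$ and $Y'$ are the minimal resolutions.

By \cite{IR}, the nodes of the Dynkin diagram of $K$ correspond to the non-trivial conjugacy classes of $K$. The node of $g$ is given by the restriction of the monomial valuation defined by $g$. Therefore the nodes lying on $D_M$ are the classes contained in $K_0$. Let $w_0$ be the longest element of the Weyl group of the diagram. The involution $-w_0$ of the diagram corresponds to $g\mapsto g^{-1}$: both are the standard symmetry in types $A_k$, $D_{2k+1}$ and $E_6$, and both are trivial in the other types. Since $K_0$ is closed under inversion, $-w_0$ preserves the set of nodes lying on $D_M$.

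The exceptional divisors over $B$ correspond to the orbits of nodes under the monodromy along $B$. Let $V$ be their span. By \eqref{fujikirel}, $V$ is orthogonal to all other exceptional divisors. By the same formula, sending a divisor to the sum of its nodes identifies $V$, up to scaling of the form, with the monodromy invariant part of the root space. The reflections in these sums generate the folded Weyl group, that is, the centralizer of the monodromy in the Weyl group (see \cite[Section 3]{Mar}). This group contains $w_0$.

So there is $w\in W_M$ acting as $w_0$ on $V$ and trivially on $V^\perp$. It sends $D_M$ to $-D_M$ and permutes $\cR$ up to sign. Hence $w$ commutes with $p$, sends $D$ to $-D$, and fixes $\cR^\perp\cap D^\perp\subset V^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $\mathcal W$ be the set of classes $p(\ell)$ of negative square, where $\ell\in\NS(M)_\Q$ is a wall class. By Lemma \ref{reflection} it is stable under $W_Y$.

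A wall class $\ell$ of $M$ does not change sign on any cone $\Nef(M')$. By Lemma \ref{nef}, if $p(\ell)\neq0$ then $p(\ell)^\perp$ meets no cone $\Amp(Y')$. By $W_Y$-invariance, the hyperplane orthogonal to an element of $\mathcal W$ meets no chamber of $Y$. It does meet $\cC_Y$, so it is a wall.

Conversely, take a wall of $Y$. Up to $W_Y$, it contains a facet of some $\Nef(Y')$ which meets $\cC_Y$. Near a general point of this facet, $\Nef(M')$ is defined by finitely many inequalities $(x,\ell_i)\geq0$ with wall classes $\ell_i$. So $\Nef(Y')$ is defined there by the inequalities $(x,p(\ell_i))\geq0$. Hence our wall is one of the $p(\ell_i)^\perp$.
\end{proof}

\section{Special examples for the Klein group}\label{examples}
In this section and the next one, $G=C_2^2$ and $n=2$. So $e_g^2=-2$ for $g\in G$.

\subsection{Notation}\label{Tnotation}
We call $g$ the \emph{label} of the curves in $\mathcal B_g$. The primitive closure of the span of the $N_i$ is generated by the $N_i$ and the half-sums over unions of two blocks \cite{Nik1}. For $b\in\Lambda$ let $I$ be the set of curves $N_i$ such that $(b,N_i)$ is odd. Since $\Lambda$ is unimodular, we get the following description.
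\begin{itemize}
\item The map $\bar b\mapsto I$ identifies $T^\vee/T\simeq(\Z/2\Z)^8$ with the group of sets whose intersections with the three blocks have the same parity, modulo unions of two blocks.
\item If $I$ represents $\beta\in T^\vee$, then $\beta$ has a lift $b$ with $(b,N_i)=1$ for $N_i\in I$ and $(b,N_i)=0$ otherwise. For this lift, $\beta^2=b^2+|I|/2$.
\end{itemize}
In particular $\beta^2\in\frac12\Z$. If $\beta^2\in\Z$, then $I$ meets each block in an even set and $\beta^2\equiv|\Sigma(\beta)|\pmod2$. Let $\chi\in T^\vee/T$ be the class of a block. It satisfies
\begin{equation}\label{char}
(\chi,\beta)\equiv\beta^2\pmod\Z\qquad\text{for all }\beta\in T^\vee .
\end{equation}

\subsection{Walls coming from rational curves}
We call a primitive vector $\beta\in T^\vee$ \emph{nodal} in the following three cases, and attach to it a subgroup $K\subset G$:
$$\begin{array}{lll}
\beta^2=-2,&\beta\in T,&K=0;\\
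\beta^2=-1,&\Sigma(\beta)=\{t\},&K=\{0,t\};\\
\beta^2=-\frac12,&&K=G.
\end{array}$$
In these cases $\beta$ is represented by a set $I$ with $0$, $2$ and $3$ elements respectively. So a nodal vector lifts to a $(-2)$-class of $\Lambda$. Note that $\beta^2=-2/|K|$.

\begin{prop}\label{visible}
Let $\beta\in T^\vee$ be primitive with $\beta^2<0$. Up to scalars, the wall classes in $\Q\beta\oplus\bigoplus\Q e_g$ are the $e_g$ and, if $\beta$ is nodal, the classes
$$\beta\qquad\text{and}\qquad|K|\,\beta+\sum_{g\in u+K}\pm e_g\quad(u\in G).$$
\end{prop}
\begin{proof}
Choose $h\in T\cap\beta^\perp$ with $h^2>0$. Apply Lemma \ref{periods} with $P=\langle h,\beta\rangle$ and $\omega$ close to $h$. Up to sign, $h$ is then nef and big. The curves of $\hS$ orthogonal to $h$ form a basis of the root system of $h^\perp\cap\NS(\hS)$. This lattice has rank 13, so they are the $N_i$ and at most one more curve $C$.

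If $\beta$ is nodal, its lift is a root, so $C$ exists and $\beta\in\Z\bar C$. Thus $\bar C=\pm\beta$. Conversely, suppose that $C$ exists. Then $(C,N_i)\in\{0,1\}$ and $\bar C^2=-2+|I|/2<0$. So $I$ is empty, or consists of two curves of one block, or of one curve of each block. If $\bar C$ is primitive, it is therefore nodal. Otherwise $\beta^2=-\frac12$, and $\beta$ is nodal as well. So $C$ exists exactly when $\beta$ is nodal, and we may then assume $\bar C=\beta$. The preimage of $C$ in $S$ is a disjoint union of smooth rational curves. Their stabilizer is generated by the labels of $I$, so it is $K$.

Let $S\to\overline S$ be the contraction defined by $h$. On $Y$, the class $h$ defines the contraction to $\overline Q:=\overline S{}^2/\cG$. Its exceptional divisors $D_i$ are the $E_g$ and, if $C$ exists, the divisor $D_C$ of pairs with a point over $C$. The class of $D_C$ is $\beta$, so the $D_i$ are pairwise orthogonal.

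We have to find the walls through $h$. Near $h$, the interior of the movable cone consists of the classes $x=x_0-\sum a_iD_i$ with $x_0$ pulled back from $\overline Q$ and all $a_i>0$. Up to the reflections $R_{D_i}$, a wall through $h$ is either some $D_i^\perp$ or meets this set. A rational class $x$ in this set lies on no wall if and only if the ample model of $-\sum a_iD_i$ over $\overline Q$ is locally constant in $a$. This model is defined by orders of vanishing. So it can be computed on the analytic germs of $\overline Q$.

Let $p_0\in\overline S/G$ be the image of $C$. Consider a point of $\overline Q$ over $\{p,p'\}\in(\overline S/G)^{(2)}$.
\begin{itemize}
\item If $p\neq p'$, or if $p=p'$ is a smooth point, at most one $D_i$ lies over our point. The local model does not depend on $a$.
\item If $p=p'\neq p_0$ is a node, the germ is $(\C^2/\pm1)^2$. The local model is always its unique crepant resolution.
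\item If $p=p'=p_0$, the germ is $\C^4/(\widetilde K\circ D_8)$, where $\widetilde K/\pm1=K$. There is one such point for each coset $u+K$. The divisors over it are $D_C$ and the $E_g$ with $g\in u+K$, one for each class of reflections.
\end{itemize}
By Lemma \ref{local} the remaining walls are the hyperplanes $a_C+\sum_{g\in u+K}\pm a_g=0$. We conclude because $(x,e_g)=2a_g$ and $(x,|K|\beta)=2a_C$.
\end{proof}

\subsection{Walls coming from elliptic fibrations}
Let $\phi\in T^\vee$ be primitive and isotropic. Then $|\Sigma(\phi)|$ is even, so $\phi$ has exactly one of the following types. In each case we define a subgroup $G_\phi$ and classes $r(\phi,u)$ for $u\in G$.
$$\begin{array}{llll}
\text{Type I:}&\phi\in T,&G_\phi=G,&r(\phi,u)=\phi+\frac12\sum_{g\in G}e_g;\\[2pt]
\text{Type II:}&\Sigma(\phi)=G\smallsetminus\{0,t\},&G_\phi=\{0,t\},&r(\phi,u)=\phi+\frac12(e_u+e_{u+t});\\[2pt]
\text{Type III:}&\phi\equiv\chi\bmod T,&G_\phi=0,&r(\phi,u)=\phi+e_u.
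\end{array}$$

\begin{prop}\label{elliptic}
Each $r(\phi,u)$ is a wall class, and its reflection is a monodromy operator.
\end{prop}
\begin{proof}
Choose a plane $P\ni\phi$ of signature $(1,1)$. A lattice in $P$ has only finitely many vectors with square in $[-2,0)$, because $P$ contains an isotropic vector. So if we apply Lemma \ref{periods} with $\omega$ close enough to $\phi$, no $(-2)$-class of $S$ separates $\omega$ from $\phi$. Then one of $\pm\phi$ is nef. The classes $r(-\phi,u)$ and $-r(\phi,u)$ differ by reflections $R_{e_g}$, so we may assume that $\phi$ is nef.

We get a $G$-equivariant elliptic fibration $S\to\Pj^1$ with fibre class $F$. Let $G_0$ be the subgroup acting trivially on the base. Let $f$ be the fibre class of the induced fibration of $\hS$. Then $f$ is primitive in $T$, and $f=[G:G_0]\,F$. We claim that $G_0=G_\phi$.

Suppose that $G_0=G$. The class $\phi$ comes from a Weil divisor on $S/G$, so it is integral on $S$. Since $F$ is primitive on $S$, we get $\phi=f$. So $\phi$ has type I.

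Suppose that $G_0\neq G$. Some point of $\Pj^1$ has a stabilizer $G_1$ containing $G_0$ with index two. The corresponding fibre of $S/G\to\Pj^1/G$ is non-reduced. It is irreducible, because $S/G$ has Picard number two. So the fibre of $\hS$ consists of one non-reduced component $C$ and some of the disjoint curves $N_i$. By Kodaira's list it has type $I_0^*$. Thus $\phi=f/2=\bar C$, and $\phi$ is represented by the set $I$ of the four curves $N_i$ in this fibre.

The preimage of $C$ in $S$ is smooth, and its components are fibres. Their stabilizer $G_1$ is generated by the labels of $I$. Each label acts as $-1$ on the tangent space at a point of a smooth fibre, so it does not lie in $G_0$. If $G_0=0$, the four labels are equal and $\phi$ has type III. If $G_0=\{0,t\}$, the labels generate $G$ and differ from $t$. By parity each of the two occurs twice, so $\phi$ has type II with the same $t$. This proves the claim.

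The divisor $S\times_{\Pj^1}S\subset S\times S$ is irreducible and $\cG$-invariant. It contains the graph of $g$ exactly when $g\in G_0$, and then with multiplicity one. So it gives a prime divisor of $Y$ with class
$$F-\tfrac12\sum_{g\in G_0}e_g,$$
which has negative square. Here $F=\phi$ in types I and II, and $F=\phi/2$ in type III. Translating by $u\in G$ and applying the reflections $R_{e_g}$, we obtain a multiple of $r(\phi,u)$. We conclude by Theorem \ref{LMP}.
\end{proof}

\section{Monodromy orbits}\label{orbits}
Let $W$ be the group generated by the reflections in the $e_g$ and in all the $r(\phi,u)$. It preserves the set of wall classes.

\subsection{Isotropic vectors}
The lattice $T$ is even and 2-elementary, with signature $(3,7)$ and discriminant $2^8$. Its discriminant form takes non-integral values. By \cite[Theorem 3.6.2]{Nik2},
$$T\simeq U\oplus\Z^{2,6}(2),$$
where $\Z^{2,6}$ is the odd unimodular lattice of signature $(2,6)$. We write its form with a dot.

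Every vector $f$ of type I has $\dv(f)=1$. So it is part of an isotropic basis $f,f'$ of a summand $U$. The complement is a unimodular lattice of signature $(2,6)$ scaled by 2, hence again $\Z^{2,6}(2)$. An element of $T^\vee$ can be written $af+a'f'+\frac12Z$ with $Z\in\Z^{2,6}$, and its square is $2aa'+\frac12Z\cdot Z$. By \eqref{char}, it has class $\chi$ if and only if $Z$ is characteristic, that is, all coordinates of $Z$ are odd. In that case $Z\cdot Z\equiv4\pmod8$. For instance, $f+f'+\frac12(1,\dots,1)$ has type III.

\begin{lemma}\label{epsilon}
If $\phi$ has type III, then $(\phi,x)\equiv\frac12x^2+\dv(x)\pmod2$ for all $x\in T$. In particular $\Gamma$ is a lattice, and $\frac12(\phi+e_u)\in\Gamma^\vee$.
\end{lemma}
\begin{proof}
Write $\phi=af+a'f'+\frac12Z$. Then $aa'=-\frac14Z\cdot Z$ is odd. For $x=cf+c'f'+X$ we have, modulo 2,
$$(\phi,x)\equiv c+c'+X\cdot X,\qquad\tfrac12x^2\equiv cc'+X\cdot X,\qquad\dv(x)\equiv c+c'+cc' .$$
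The first expression is the sum of the other two.
\end{proof}

\begin{lemma}\label{isotropic}
Let $\beta\in T^\vee$ be primitive.
\begin{itemize}
\item[(i)] There is $f$ of type I with $(\beta,f)=1$.
\item[(ii)] If $\beta^2\notin\Z$, there is $\phi$ of type III with $(\beta,\phi)=\frac12$.
\item[(iii)] If $\beta^2\in\{0,1\}$, there is $\phi$ of type III with $(\beta,\phi)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $f$ has type I, so do the vectors $f_x:=f'-(x\cdot x)f+x$ for $x\in\Z^{2,6}$. Hence the vectors of type I span $T_\Q$. Choose $f$ so that $d:=(\beta,f)$ is positive and minimal, and write $\beta=af+df'+\frac12Z$. The function
$$\psi(x):=(\beta,f_x)=a+Z\cdot x-d\,x\cdot x$$
takes no value with $0<|\psi|<d$. Choose isotropic vectors $x_0,x_1\in\Z^{2,6}$ with $x_0\cdot x_1=1$. For fixed $x$ and $j$, the values $\psi(x+ix_0+jx_1)$, $i\in\Z$, form an arithmetic progression with step
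$$Z\cdot x_0-2d\,(x\cdot x_0+j).$$
If $d\nmid Z\cdot x_0$, we can choose $j$ so that the step is non-zero and smaller than $d$ in absolute value. This gives a forbidden value. So $d$ divides $Z\cdot x_0$, and likewise $Z\cdot x_1$.

All terms of the progression are then congruent to $\psi(x)$ modulo $d$. We can choose $j$ so that the step is $d$ or $2d$. Some term then lies in $[-d,d]$, so it is divisible by $d$. Hence $d\mid\psi(x)$ for all $x$. It follows that $d$ divides $a$ and $Z$, and so $d=1$.

(ii) and (iii). By (i) we can write $\beta=af+f'+\frac12Z$. For a characteristic vector $Z'$, the vector $\phi:=f'-\frac14(Z'\cdot Z')f+\frac12Z'$ has type III, and
$$(\beta,\phi)=\tfrac12\beta^2-\tfrac14X\cdot X,\qquad X:=Z'-Z.$$
Here $X$ runs through a full coset of $2\Z^{2,6}$. If $\beta\in T$, we are in case (iii) with $\beta^2=0$, and we take $X=(1,\dots,1)$.

If $\beta\notin T$, one coordinate of $X$ is even. Choose one positive and one negative coordinate different from it. With prescribed parities, the difference of their squares takes all values in some residue class modulo 8. Changing the even coordinate from 0 to 2 shifts this class by 4. So $X\cdot X$ takes all values in a residue class modulo 4. By \eqref{char}, $(\beta,\phi)$ then takes all values in $\beta^2+\Z$.
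\end{proof}

\subsection{Representatives of the orbits}
\begin{prop}\label{reduction}
Let $\ell\in H^2(Y,\Q)$ with $\ell^2<0$. Up to a scalar, the orbit $W\ell$ contains a class whose $T$-component $\beta$ satisfies $\beta=0$ or $\beta^2<0$, or it contains a class $r(\phi,u)$ with $\phi$ of type II.
\end{prop}
\begin{proof}
Write $\ell=\beta+\nu$ with $\nu=\frac12\sum k_ge_g$, and set $\kappa:=\frac12\sum k_g$. The reflection $R_{e_g}$ changes the sign of $k_g$. For $f$ of type I and $d=(\beta,f)$, the reflection in $r(f,0)$ acts by
\begin{equation}\label{move}
\beta\mapsto\beta+(d-\kappa)f,\qquad k_g\mapsto k_g+d-\kappa .
\end{equation}
These reflections preserve the lattice $L_1$ defined by $\beta\in T^\vee$, $k_g\in\Z$ and $\kappa\in\Z$. We scale $\ell$ so that it is primitive in $L_1$.

\emph{Step 1: we can make $\beta$ primitive in $T^\vee$.} If $\beta=0$, change signs so that $\kappa\neq0$ and apply \eqref{move}. So assume $\beta=d\beta_0$ with $\beta_0$ primitive and $d>1$. If $d$ divided all the integers $\frac12\sum\pm k_g$, then $\ell/d$ would lie in $L_1$. So after changing signs we have $d\nmid\kappa$. By Lemma \ref{isotropic}, choose $f$ of type I with $(\beta_0,f)=1$, and apply \eqref{move}. The new $\beta$ still has product $d$ with $f$, but it is not divisible by $d$ in $T^\vee$. So it is $d'$ times a primitive vector, for a proper divisor $d'$ of $d$. We iterate.

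\emph{Step 2: we can also assume that $\nu$ is $0$, $e_g$, or $\frac12(e_g+e_{g'})$ with $g\neq g'$.} Fix $f$ of type I with $(\beta,f)=1$. This equality is preserved by sign changes and by \eqref{move} for this $f$. Make all $k_g\geq0$. The move \eqref{move} adds $4(1-\kappa)$ to $\sum k_g^2$. So after finitely many steps we have $k_g\geq0$ and $\kappa\leq1$.

\emph{Step 3.} If $\beta^2<0$ we are done. Otherwise $0\leq\beta^2<-\nu^2\leq2$. For $\phi$ of type III, the reflection in $r(\phi,g)$ preserves $(\beta,\phi)$, replaces $k_g$ by $2(\beta,\phi)-k_g$, and fixes the other $k_{g'}$. There are three cases.
\begin{itemize}
\item If $\beta^2\notin\Z$, take $(\beta,\phi)=\frac12$. The moves $k_g\mapsto-k_g$ and $k_g\mapsto1-k_g$ lead to $\nu=0$, and then $\beta^2=\ell^2<0$.
\item If $\beta^2\in\{0,1\}$ and $\nu=e_g$, take $(\beta,\phi)=1$. One reflection gives $\nu=0$.
\item It remains to treat $\beta^2=0$ and $\nu=\frac12(e_g+e_{g'})$. Let $r:=r(\beta,g)$. If $\beta$ has type II with $t=g+g'$, then $\ell=r$. In all other cases $2(\ell,r)=r^2$. So $R_r(\ell)=\ell-r$, whose $T$-component is zero.\qedhere
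\end{itemize}
\end{proof}

\subsection{Invariance of the numerical conditions}
\begin{prop}\label{invariance}
Each of the conditions (a)--(e) of Theorem \ref{main2} is preserved by $W$.
\end{prop}
\begin{proof}
By \eqref{char}, $L^\vee$ consists of the classes for which $\beta$ is $0$ or $\chi$ modulo $T$ and the $k_g$ are integers of the same parity. Hence
$$2L\subset\Gamma\subset L^\vee\subset L .$$

Let $\Omega_g$ be the set of the three partitions of $\mathcal B_g$ into two pairs, and let $\Omega:=\bigsqcup_{g\neq0}\Omega_g$. For $\ell\in L$ and $g\in\Sigma$, the set $I$ defines a partition $\pi_g\in\Omega_g$. Let $J(\ell)\subset\Omega$ be the symmetric difference of the two sets
$$\bigcup_{g\in\Sigma}(\Omega_g\smallsetminus\{\pi_g\})\qquad\text{and}\qquad
\begin{cases}\emptyset&\text{if }s=0,\\ \Omega\smallsetminus\Omega_s&\text{if }s\neq0.\end{cases}$$
Any bijection between two Klein groups which fixes $0$ is an isomorphism. So $J$ is a homomorphism from $L$ to the group of even subsets of $\Omega$. It vanishes on $L^\vee$. We have
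$$|J|=2|\Sigma|\ \text{ if }s=0,\qquad|J|=6+2|\Sigma\cap\{s\}|-2|\Sigma\smallsetminus\{s\}|\ \text{ if }s\neq0.$$
So the conditions on $(\Sigma,s)$ in (b) and (d) say that $|J|=2$ and $|J|=8$ respectively.

The integer $\frac12\sum k_g^2$ is odd if and only if $s\neq0$. Together with $\beta^2\equiv|\Sigma|$, this gives $\ell^2\equiv|J(\ell)|/2\pmod2$. By polarization,
\begin{equation}\label{polar}
2(\ell,\ell')\equiv|J(\ell)\cap J(\ell')|\pmod2 .
\end{equation}

It suffices to show that each generator $R_r$ of $W$ preserves $L$, $\Gamma$ and $|J|$.

Suppose that $r=e_g$, or that $r=r(\phi,u)$ with $\phi$ of type I or III. Then $r\in L^\vee$ and $R_r(\ell)=\ell+(\ell,r)r$. So $R_r$ preserves $L$ and $J$. In the first two cases $r\in\Gamma$, so $R_r$ preserves $\Gamma$. In type III, $(\ell,r)$ is even for $\ell\in\Gamma$ by Lemma \ref{epsilon}, and $2r\in\Gamma$. So $R_r$ again preserves $\Gamma$.

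Suppose that $\phi$ has type II. Then $r$ satisfies (b), and $R_r(\ell)=\ell+2(\ell,r)r$. This preserves $L$, and it moves $\ell\in\Gamma$ by an element of $2L\subset\Gamma$. By \eqref{polar}, it acts on $J(\ell)$ as the transposition of the two elements of $J(r)$.
\end{proof}

\section{Determining the wall divisors}\label{end}
\begin{proof}[Proof of Theorem \ref{main2}]
The wall classes, and the multiples of the classes satisfying (a)--(e), form two $W$-invariant sets. So it suffices to compare them on the representatives of Proposition \ref{reduction}. A class $r(\phi,u)$ with $\phi$ of type II satisfies (b), and it is a wall class by Proposition \ref{elliptic}.

We now list the classes $\ell=\beta+\nu$ with $\beta=0$ or $\beta^2<0$ which satisfy one of the conditions.
\begin{itemize}
\item[(a)] The $k_g$ are integers, since $e_g\in\Gamma$. So either $\ell$ is proportional to some $e_g$, or $\nu=0$. Since $\Gamma$ projects onto $T$, we have $\Gamma^\vee\cap T_\Q=T^\vee$. So the solutions with $\nu=0$ are the nodal vectors of square $-\frac12$.
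\item[(b)] Since $\Sigma\neq\emptyset$, we have $\beta\neq0$, so $\nu=0$. The solutions are the nodal vectors of square $-1$.
\item[(c)] Both $\beta^2$ and $\nu^2$ are even. The solutions are the $\pm e_g$ and the vectors $\beta\in T$ with $\beta^2=-2$ and $\dv(\beta)=1$. The latter are the nodal vectors of square $-2$.
\item[(d)] Both $\beta^2$ and $\nu^2$ are odd, hence equal to $-1$. The solutions are given by $2\ell=2\beta\pm e_u\pm e_{u+s}$, where $\beta$ is nodal with $K=\{0,s\}$.
\item[(e)] If $\beta=0$, then $\ell=\pm e_g\pm e_{g'}\in2L$. If $\nu=0$, then $\dv(\beta)$ is even and $\ell\in2L$. So $\beta^2=\nu^2=-2$. For $\dv(\beta)=1$ the solutions are $\ell=\beta\pm e_g$, with $\beta$ nodal. For $\dv(\beta)=2$ they are given by $2\ell=4\beta_0+\sum_{g\in G}\pm e_g$, where $\beta_0=\beta/2$ is nodal of square $-\frac12$.
\end{itemize}
Up to scalars, this is exactly the list of Proposition \ref{visible}.
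\end{proof}

We return to arbitrary $G$ and $n$.

\begin{proof}[Proof of Theorem \ref{main3}]
A deformation of $(S,G)$ induces one of $(S',G/A)$, and the statement is compatible with parallel transport. So by Lemma \ref{periods} we may assume that the class under consideration is algebraic on $Y$. Every class of $M$ projecting to it is then algebraic, because the orthogonal complement of $T$ in $T'$ is algebraic.

The group $A$ acts on $Q$ through the first factor. By Lemma \ref{lattice} its birational action on $Y$ fixes $T$ and all the $e_c$. So it acts biregularly on $Y$, and trivially on $H^2(Y,\Q)$.

The quotient $Q/A$ is the quotient of $(S/A)^n$ by the analogue of $\cG$ for $G/A$. Hence $M$ is a $\Q$-factorial terminalization of $Q/A$. It is therefore a model of any $\Q$-factorial terminalization of $Y/A$. Its exceptional divisors over $Q/A$ are of two kinds. The divisors $E_c$ of $M$ are the images of the divisors $E_c$ of $Y$, since $Q\to Q/A$ is \'etale at a general point of $B_c$. The others are the loci where one of the $n$ points lies on an exceptional curve of $S'\to S/A$. These form the set $\cR$, and their classes span the orthogonal complement of $T_\Q$ in $T'_\Q$.

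So the embedding of Section \ref{quotients} is the one given by \eqref{H2}. We conclude by Theorem \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $A=G$ and $M=\hS^{[n]}$. Write the Mukai lattice as $\Lambda\oplus U$, with $v=x+(n-1)y$ and $\delta=x-(n-1)y$ for the standard basis $x,y$ of $U$. A vector $a$ is determined by its component $b\in\Lambda$ and by the integers $j=(a,v)$ and $k=-(a,\delta)$. The only constraint is $j+k\equiv0\pmod{2n-2}$. The projection of $a$ to $v^\perp_\Q$ is $b+\frac k{2n-2}\delta$, and
$$a^2=b^2+\frac{j^2-k^2}{2n-2}.$$
The condition $|j|\leq n-1$ means $|j|=k_0$.

Projecting to $H^2(Y,\Q)$ does not decrease squares. So by Theorems \ref{BM} and \ref{main3}, the wall classes of $Y$ are the multiples of the classes $\ell=\beta+\frac k{2n-2}\delta$ of negative square for which some lift $b$ of $\beta$ satisfies
$$b^2+\frac{k_0^2-k^2}{2n-2}\geq-2 .$$
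The largest value of $b^2$ is $\beta^2-\mu(\beta)$. This gives the stated inequality.
\end{proof}

\section{Application}\label{application}
\subsection{Ample and K\"ahler cones}
\begin{cor}
Let $X$ be a projective deformation of $S(G)^{[n]}$. Transport the wall classes found above to $X$, and keep those of type $(1,1)$. The ample cone of $X$ is a connected component of the complement of their orthogonal hyperplanes in $\cC_X$. If $S(G)^{[n]}$ is an orbifold, the same description holds for the K\"ahler cone of every deformation, projective or not.
\end{cor}
\begin{proof}
This follows from Theorem \ref{LMP}, and from \cite[Corollaries 4.8 and 4.14]{MR20} for orbifolds.
\end{proof}
The orbifold case includes $S(G)^{[2]}$ for $G\neq C_5,C_7,C_8$ and the four sixfolds $S(C_2^k)^{[3]}$ \cite{Men}.

\subsection{Two explicit lists}
Suppose that $S/G$ has singularities $A_{m_1-1},\dots,A_{m_r-1}$. Let $R\subset\Lambda$ be the root lattice spanned by the exceptional curves, and let $\overline R$ be its primitive closure. The subgroup $\overline R/R$ of $R^\vee/R=\bigoplus\Z/m_i\Z$ has order $|G|$ and is described in \cite{Nik1}. Since $T^\vee/T\simeq\overline R{}^\vee/\overline R$, a vector $\beta\in T^\vee$ determines a coset of this subgroup. The minimal norms in the cosets of the lattices $A_{m-1}$ give
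$$\mu(\beta)=\min\sum_{i=1}^r\frac{j_i(m_i-j_i)}{m_i},$$
where $(j_i)$ runs through this coset, with $0\leq j_i<m_i$. In Theorem \ref{main1} we also have $\ell^2\equiv\mu(\beta)-\frac{k_0^2}{2n-2}\pmod2$.

\begin{ex}
The orbifold $S(C_2)^{[3]}$ is the six-dimensional analogue of a Nikulin orbifold. Here $T\simeq U(2)^3\oplus E_8(-1)$ and $\delta^2=-4$. We have $\mu(\beta)=0$ if $\beta\in T$, $\mu(\beta)=1$ if $\beta^2$ is odd, and $\mu(\beta)=2$ otherwise. The wall classes are the multiples of the classes $\beta+\frac k4\delta$ with the following squares.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\mu=0&\mu=1&\mu=2\\\hline
k\equiv0\bmod4&-2&-1&\text{none}\\
k\text{ odd}&-\frac94,\ -\frac14&-\frac54&-\frac14\\
k\equiv2\bmod4&-3,\ -1&-2&-1
\end{array}$$
\end{ex}

\begin{ex}
The orbifold $S(C_3)^{[2]}$ has $b_2=11$. Here $R=A_2^6$, and $\overline R/R$ is generated by $(1,\dots,1)$. So $\mu$ takes the values $0,\frac43,2,\frac83$. The wall classes are the multiples of the classes $\beta+\frac k2\delta$ with the following squares.
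$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&\mu=0&\mu=\frac43&\mu=2&\mu=\frac83\\\hline
k\text{ even}&-2&-\frac23&\text{none}&\text{none}\\
k\text{ odd}&-\frac52,\ -\frac12&-\frac76&-\frac12&\text{none}
\end{array}$$
\end{ex}

\end{document}
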